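\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\ba}{\mathbf a}

\begin{document}

\centerline{\bf Violation of the Born Rule:}
\centerline{\bf Exact Consequences for the Energy Balance of Light}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

{\small ABSTRACT. Kastner has argued that a violation of the Born Rule could appear as a violation of Poynting's theorem. We prove an exact form of this connection. We allow arbitrary photon-counting statistics for monochromatic light in linear optics, provided that outcomes of zero amplitude do not occur and that energy is delivered locally. For every pure state that is not coherent, the full Born Rule then holds if and only if a macroscopic beam deposits the work done to create it. Any violation forces the absorbed energy to differ from that work by a random factor, which does not tend to one in the classical limit. For states of bounded photon number, a sharp inequality relates the two effects. Coherent states are the only exceptions. For them we find all the admissible statistics: they are mixtures of compound Poisson laws, and they can conserve energy while remaining far from the Born Rule.}

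\section{Introduction}

The Born Rule \cite{Born} assigns a probability to every pattern of photon counts, whereas Poynting's theorem only keeps account of energy. Kastner \cite{Kastner} proposed that the second nevertheless requires the first. A coherent state $|\alpha\rangle$ must yield $|\alpha|^2$ photons on average if detectors are to absorb the energy that Maxwell's equations assign to it. This argument constrains one moment of the counts in one family of states. It leaves open whether energy conservation determines any probability.

The familiar derivations of the rule do not settle that question. Gleason's theorem \cite{Gleason} assumes noncontextuality for all projective measurements, and Busch's \cite{Busch} for all effects. The arguments of Zurek \cite{Zurek} and of Masanes, Galley and M\"uller \cite{MGM} use general unitary operations on composite systems. Currents, beam splitters and absorbers realize only a very small part of these measurements and operations on Fock space. Aharonov and Reznik \cite{AR} do obtain probabilities from a macroscopic requirement, but theirs concerns collective measurements on many copies of the state.

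Here we use one copy of the state per run, together with classical optical equipment. We show that, given dark outcomes and local delivery of energy, the macroscopic Poynting theorem is equivalent to the Born Rule for all joint counting probabilities of every non-coherent pure state (Theorem~1). For coherent states alone, the setting of the original argument, the implication is false, and we find every counterexample (Theorem~2). No interpretation of quantum theory is assumed. Nor do we assume that probabilities are continuous, or that they are functions of the state vector.

\section{Coherent states and counting experiments}

Consider modes $1,2,\dots$ of a common frequency $\omega$. Let $\mathcal H$ be the space of finitely supported complex sequences, with standard basis $\delta_j$ and inner product linear in its second argument. Put $\hat a^\dagger(x)=\sum_jx_j\hat a_j^\dagger$. The coherent states, which include the vacuum, are
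\begin{equation}
|\beta\rangle=e^{-\|\beta\|^2/2}e^{\hat a^\dagger(\beta)}|0\rangle ,\qquad \beta\in\mathcal H .
\end{equation}
A classical current acting on the vacuum produces $|\beta\rangle$, where $\beta$ is the amplitude of the classical field that it radiates \cite{Glauber}. According to Poynting's theorem, the work done by the current is
\begin{equation}\label{work}
W=-\int dt\int \mathbf J\cdot\mathbf E\;d^3x=\hbar\omega\|\beta\|^2 .
\end{equation}
Neither statement involves a probability rule.

Fix a preparation of a normalized pure state $\psi$ of modes $1,\dots,d$. An \emph{experiment} consists of two choices.

First, currents drive finitely many of the modes $j>d$, giving the state $\Psi^\beta=\psi\otimes|\beta\rangle$. We write $\Psi_N^\beta$ for its $N$-photon component.

Second, a lossless \emph{network} sends mode $e_j$ to detector $j$. Here $e=(e_1,e_2,\dots)$ is any orthonormal basis of $\mathcal H$ with $e_j=\delta_j$ for all large $j$. The network with $e_j=\delta_j$ for all $j$ is called trivial. We will often use the fact that every finite unitary matrix is a product of two-mode unitaries, that is, of beam splitters with phases \cite{Reck}.

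The outcome is a \emph{record} $n=(n_1,n_2,\dots)$ of counts with finite total $|n|$. Detector $j$ absorbs the energy $\hbar\omega n_j$. If $|n;e\rangle$ is the corresponding Fock state, the Born Rule prescribes
\begin{equation}
B_{\beta,e}(n)=|\langle\Psi^\beta|n;e\rangle|^2 .
\end{equation}
By a \emph{counting law} for $\psi$ we mean any family of probability distributions $P_{\beta,e}$ on records, one for each experiment.

\section{Correspondence between the classical energy balance and photon counts}

Our only direct link between $\psi$ and the counts is that complete destructive interference is respected.

\begin{itemize}
\item[(D)] $P_{\beta,e}(n)=0$ whenever $\langle\Psi^\beta|n;e\rangle=0$.
\end{itemize}

Now enclose two detectors in a volume and insert a beam splitter in front of them, inside that volume. Classically, they still absorb the energy that flows in through the surface, and no other detector is affected. Likewise, a current whose radiation is wholly absorbed by one detector changes nothing at the others. Both facts hold run by run, even for a fluctuating classical field. We require their statistical counterparts.

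\begin{itemize}
\item[(L1)] If $e$ and $e'$ differ only at ports $i$ and $j$, the joint distribution of $n_i+n_j$ and $(n_l)_{l\ne i,j}$ is the same under $P_{\beta,e}$ and $P_{\beta,e'}$.
\item[(L2)] If $j>d$ and $e_j=\delta_j$, the distribution of $(n_l)_{l\ne j}$ does not depend on $\beta_j$.
\end{itemize}

A counting law is \emph{admissible} if it satisfies (D), (L1) and (L2).

It remains to compare absorbed energy with work. For an integer $s>d$, let $k_s$ be the count at detector $s$ when $\beta=\sqrt s\,\delta_s$ and the network is trivial.\footnote{Using port $s$ for the beam of intensity $s$ keeps it clear of any fixed apparatus as $s\to\infty$. The theorems below show that the choice of port is immaterial.} By (\ref{work}), $k_s/s$ is the ratio of absorbed energy to work. The macroscopic Poynting theorem is the statement

\begin{itemize}
\item[(W)] $k_s/s\to1$ in probability as $s\to\infty$.
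\end{itemize}

The Born Rule satisfies all four conditions. Note that (W) concerns only a bright beam that is never mixed with $\psi$, and that it tolerates any error of order $o(s)$.

\section{Records with a given total energy}

By (L1), the distribution of $|n|$ does not depend on the network. We first find how a given total can be shared among the detectors.

An $N$-photon vector is \emph{single-mode} if it is proportional to $\hat a^\dagger(w)^N|0\rangle$ for some unit vector $w$. Given $w$ and a partition $\pi$ of $N$, define the \emph{clump law} $C_e^\pi$ as follows. Each part of $\pi$ is sent, undivided and independently of the others, to detector $j$ with probability $|\langle w,e_j\rangle|^2$. The Born Rule corresponds to $\pi=(1,\dots,1)$.

\begin{proposition}
Assume {\rm(D)} and {\rm(L1)}. Fix $\beta$ and $N\ge1$ with $\Psi^\beta_N\ne0$.
\begin{itemize}
\item[(a)] If $\Psi_N^\beta$ is not single-mode, there is $c\ge0$ such that $P_{\beta,e}(n)=cB_{\beta,e}(n)$ for all $e$ and all $n$ with $|n|=N$.
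\item[(b)] If $\Psi_N^\beta$ is single-mode, there are unique $c_\pi\ge0$ such that $P_{\beta,e}(n)=\sum_\pi c_\pi C_e^\pi(n)$ for all $e$ and all $n$ with $|n|=N$.
\end{itemize}
\end{proposition}

The proof occupies the rest of this section. Let $S\subset\mathcal H$ be the finite-dimensional span of modes $1,\dots,d$ and the driven modes. Define
\begin{equation}
T(x_1,\dots,x_N)=\langle\Psi^\beta|\hat a^\dagger(x_1)\cdots\hat a^\dagger(x_N)|0\rangle,\qquad F(x)=T(x,\dots,x).
\end{equation}
The form $T$ is symmetric and multilinear, and depends only on the projections of its arguments onto $S$. The vector $\Psi^\beta_N$ is single-mode exactly when $F$ is the $N$th power of a linear form.

A \emph{frame} is an orthonormal sequence $u=(u_1,\dots,u_k)$ in $\mathcal H$. For positive integers $\ba=(a_1,\dots,a_k)$ with sum $N$, put
\[
A_\ba(u)=T(u_1^{a_1},\dots,u_k^{a_k}),
\]
where exponents denote repeated arguments. Consider the record with $a_i$ counts in mode $u_i$ and none elsewhere. Its Born probability is $|A_\ba(u)|^2/\prod_i a_i!$. We call $u$ \emph{bright} if $A_\ba(u)\ne0$.

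The actual probability of this record depends only on the unordered collection of pairs $(u_i,a_i)$. Indeed, by (L1) a beam splitter acting on two silent ports leaves it unchanged, so the other modes of the network are irrelevant. We may also exchange $u_i$ with an unused mode $e_j=\delta_j\perp S$. The detector receiving $\delta_j$ is silent by (D), so (L1) shows that the probability is again unchanged. Any two assignments of ports can be moved in this way to a common one.

Denote this probability by $p_\ba(u)$. Write $u'=(u_2,\dots,u_k)$ and $\ba'=(a_2,\dots,a_k)$. For a frame $(x,y,u')$, condition (L1) says that
\begin{equation}\label{balance}
p_\ba(x,u')+p_\ba(y,u')+\sum_{b=1}^{a_1-1}p_{(b,a_1-b,\ba')}(x,y,u')
\end{equation}
depends on $x,y$ only through their span.

By a \emph{remainder} we mean a family $r=p-g$, where $g$ is a real multiple of the Born probabilities or, in case (b), a real linear combination of clump laws. A remainder is bounded and has the invariance (\ref{balance}). Moreover,
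\begin{equation}\label{second}
|g_\ba(u)|\le|H(u)|^2
\end{equation}
for a polynomial $H$ that vanishes wherever $A_\ba$ does. For the Born probabilities, $H$ is a multiple of $A_\ba$. For clump laws it is a multiple of $\prod_i\langle w,u_i\rangle$, since each firing detector receives at least one clump. By (D) and (\ref{second}), $r_\ba$ vanishes on frames that are not bright.

\begin{lemma}
Let $\ba$ have $k$ parts, and let $r$ be a remainder that vanishes on all records with $k+1$ firing detectors. Fix $u'$ and put $h(x)=A_\ba(x,u')$ on $K=\{u_2,\dots,u_k\}^\perp$. Then
\[
r_\ba(x,u')=c\,|h(x)|^{2/a_1}
\]
for all unit vectors $x\in K$, with a real constant $c$ depending on $u'$. If $r_\ba(\cdot,u')$ is not identically zero, then $h$ is the $a_1$th power of a linear form. The same holds with any other vector of the frame in place of the first.
\end{lemma}

\begin{proof}
Put $f(x)=r_\ba(x,u')$. By (\ref{balance}), $f(x)+f(y)$ depends only on the span of the orthonormal pair $x,y$. Hence $f$ has the same sum over all orthonormal bases of any given subspace of $K$ of finite dimension at least three. Gleason's theorem \cite{Gleason} states that a nonnegative function with this property is the restriction of a Hermitian quadratic form. We apply it after adding a constant to $f$. The forms obtained on different subspaces agree, so $f(x)=q(x,x)$ for a Hermitian form $q$ on $K$.

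Let $x_0$ be a unit vector with $h(x_0)=0$. Then $q(x_0,x_0)=0$. Since $p\ge0$, (\ref{second}) gives
\[
q(x_0+ty,x_0+ty)\ge-O(t^2)
\]
for every $y\in K$ and small real $t$. The term linear in $t$ must vanish. Using both $y$ and $iy$, we get $q(x_0,y)=0$. Thus every zero of $h$ lies in the kernel of $q$.

Every two-dimensional complex subspace contains a nonzero zero of $h$. The kernel of $q$ therefore has codimension at most one. If $q=0$ we take $c=0$. Otherwise $q(x,x)=\pm|\ell(x)|^2$ for a nonzero linear form $\ell$, and all zeros of $h$ lie in $\ker\ell$. Choose $v$ with $\ell(v)=1$. For $y\in\ker\ell$, the polynomial $t\mapsto h(y+tv)$ has leading coefficient $h(v)\ne0$ and no nonzero root. It therefore equals $h(v)t^{a_1}$, so $h=h(v)\ell^{a_1}$.
\end{proof}

\begin{lemma}
For fixed $\ba$, any two bright frames are joined by a finite chain of bright frames in which each step changes one vector.
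\end{lemma}

\begin{proof}
Let $u$ and $\tilde u$ be bright. Choose orthonormal vectors $v_1,\dots,v_k$, $\tilde v_1,\dots,\tilde v_k$ orthogonal to $S$ and to both frames. Replace the $u_i$, one at a time, by $(u_i+v_i)/\sqrt2$, and the $\tilde u_i$ by $(\tilde u_i+\tilde v_i)/\sqrt2$. Each step preserves orthonormality and multiplies $A_\ba$ by a nonzero number.

Choose $x_1,\dots,x_k\in S$ so that, for $1\le j\le k$, both
\[
A_\ba(x_1,\dots,x_j,u_{j+1},\dots,u_k)\quad\text{and}\quad
A_\ba(x_1,\dots,x_j,\tilde u_{j+1},\dots,\tilde u_k)
\]
are nonzero. This is possible because these are finitely many nonzero polynomials on $S^k$. The vectors
\[
y_i=x_i-\sum_j\langle u_j,x_i\rangle v_j-\sum_j\langle\tilde u_j,x_i\rangle\tilde v_j
\]
are orthogonal to both modified frames. For small $\epsilon>0$, choose vectors $\zeta_i$ orthogonal to $S$ and to all the vectors above, with Gram matrix $I-\epsilon^2(\langle y_i,y_j\rangle)$. The vectors $\epsilon y_i+\zeta_i$ then form a frame, are orthogonal to both modified frames, and have projections $\epsilon x_i$ onto $S$. Substituting them in order joins each modified frame to this common frame through bright frames.
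\end{proof}

\begin{proof}[Proof of the Proposition]
(a) First take $\ba=(1,\dots,1)$ and $r=p$. No record of total $N$ has $N+1$ firing detectors, so Lemmas 1 and 2 show that $p_\ba/|A_\ba|^2$ has a single value $c\ge0$ on bright frames. The remainder $r=p-cB$ thus vanishes on records with $N$ firing detectors.

Suppose $r\ne0$, and choose $\ba$ with $r_\ba\ne0$ and with the largest possible number $k$ of parts. Since $k<N$, we may assume $a_1\ge2$. By Lemmas 1 and 2, $r_\ba$ is nonzero on \emph{every} bright frame.

Take any $x\in S$ with $F(x)\ne0$. For small $\epsilon>0$ there is a frame $u_i=\epsilon x+\zeta_i$ with linearly independent $\zeta_i\perp S$. It is bright, since $A_\ba(u)=\epsilon^NF(x)$. Every $y\in S$ can be lifted to $\{u_2,\dots,u_k\}^\perp$, linearly in $y$, by adding a combination of the $\zeta_i$. Lemma 1 therefore gives a linear form $\ell_x$ on $S$ with
\[
T(y^{a_1},x^{N-a_1})=\ell_x(y)^{a_1}.
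\]
Replace $y$ by $x+ty$ and compare the coefficients of $1$, $t$ and $t^2$. As $a_1\ge2$, this yields
\begin{equation}\label{hess}
F(x)\,T(y^2,x^{N-2})-T(y,x^{N-1})^2=0 .
\end{equation}
The second derivative of a local branch of $F^{1/N}$ in the direction $y$ is $(N-1)F^{1/N-2}$ times the left side of (\ref{hess}). That branch is therefore affine. Since $F$ is a polynomial with $F(0)=0$, it is the $N$th power of a linear form. This contradicts the hypothesis, so $r=0$.

(b) Here $A_\ba(u)$ is proportional to $\prod_i\langle w,u_i\rangle^{a_i}$. We use downward induction on $k$, starting from $k=N$. Suppose clump laws have been subtracted so that the remainder vanishes on records with more than $k$ firing detectors. If $\ba$ has $k$ parts, Lemmas 1 and 2 show that $r_\ba(u)$ is a constant multiple of $\prod_i|\langle w,u_i\rangle|^2$. The constant depends only on the partition $\pi$ defined by $\ba$.

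The law $C^\pi$ has this same form on these records, with a positive constant. It vanishes on all other records with $k$ or more firing detectors. Subtracting a multiple of each such $C^\pi$ completes the step. We obtain $p=\sum_\pi c_\pi C^\pi$ with real coefficients.

Finally, split $w$ equally among $J$ detectors. The chance that two clumps meet tends to zero as $J\to\infty$, so
\begin{equation}\label{ident}
c_\pi=\lim_{J\to\infty}P(\text{the nonzero counts form the partition }\pi).
\end{equation}
The coefficients are thus unique and nonnegative.
\end{proof}

\section{Implications for macroscopic fields}

The Proposition leaves two freedoms: the weights of the different totals, and clumping in single-mode components. A bright auxiliary beam controls both. Let $m$ be the least photon number present in $\psi$.

\begin{lemma}
Let $\beta\ne0$. Then $\Psi_N^\beta\ne0$ exactly when $N\ge m$. If $N>m$ and $\Psi_N^\beta$ is single-mode, its mode is proportional to $\alpha+\beta$, where $\alpha$ depends only on $\psi$. If $\psi$ is not coherent, this occurs only for $N$ below a bound $N_0$ that is independent of $\beta$.
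\end{lemma}

\begin{proof}
Let $x$ lie in the span of the first $d$ modes and $y$ in the span of the others. Put $f_j(x)=\langle\psi|\hat a^\dagger(x)^j|0\rangle$ and $t=\langle\beta,y\rangle$. Then
\[
F(x+y)=e^{-\|\beta\|^2/2}\sum_{j=0}^N\binom Nj f_j(x)\,t^{N-j},
\]
which proves the first claim. Suppose the sum equals $(\ell(x)+bt)^N$ with $N>m$. Then $f_j=b^{N-j}\ell^j$ for $j\le N$, and $f_m\ne0$ forces $b\ne0$. Hence $f_0\neq0$. Defining $\alpha$ by $\langle\alpha,x\rangle=f_1(x)/f_0$, we get $f_j(x)=f_0\langle\alpha,x\rangle^j$ for all $j\le N$. This gives the second claim. If these identities hold for arbitrarily large $N$, then $\psi$ is proportional to $|\alpha\rangle$.
\end{proof}

For $z>0$ define
\begin{equation}
B^z_{\beta,e}(n)=\frac{z^{|n|}B_{\beta,e}(n)}{Z_\beta(z)},\qquad
Z_\beta(z)=\sum_Nz^N\|\Psi_N^\beta\|^2=Z_0(z)\,e^{(z-1)\|\beta\|^2},
\end{equation}
with $B^z=0$ if $Z_0(z)=\infty$. When $Z_0(z)$ is finite, $B^z$ is the Born law of the normalized state $z^{\hat N/2}\psi$ with driving amplitudes $\sqrt z\,\beta$. It is therefore admissible, as is any mixture of such laws.

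\begin{theorem}
Let $\psi$ be any pure state that is not coherent, and let $P$ be an admissible counting law. Then the ratio $k_s/s$ of absorbed energy to work converges in distribution to a probability measure $\mu$ on $[0,\infty)$. In every experiment,
\begin{equation}\label{mixture}
P_{\beta,e}=\int_{(0,\infty)}B^z_{\beta,e}\,\mu(dz)+\mu(\{0\})\,Q_{\beta,e},
\end{equation}
where $Q_{\beta,e}$ is a distribution on records of nonzero amplitude and total $m$. In particular, $P$ is the Born Rule if and only if the macroscopic Poynting theorem {\rm(W)} holds.
\end{theorem}

\begin{proof}
Choose a subsequence along which $k_s/s$ converges in distribution on the compact space $[0,\infty]$, and call the limit $\mu$. Fix an experiment with $\beta\ne0$. Abbreviate $P=P_{\beta,e}$, $B=B_{\beta,e}$ and $b_N=\|\Psi^\beta_N\|^2$.

For large $s$, mode $s$ is not used by this experiment. Drive it with amplitude $\sqrt s$, and write the enlarged record as $(n,k)$, where $k$ is the count at detector $s$. By (L2) and (D), $n$ has distribution $P$. The count $k$ has the distribution of $k_s$, as one sees by undoing the network with (L1) and then switching off the other currents with (L2). Hence the total $M_s=|n|+k$ satisfies $M_s/s\to\mu$ in distribution.

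The pairs $(n,M_s/s)$ are tight, so they converge in distribution along a further subsequence. The limit consists of measures $\rho_n$ on $[0,\infty]$ with
\begin{equation}\label{marg}
\rho_n([0,\infty])=P(n),\qquad\sum_n\rho_n=\mu .
\end{equation}
By (D), only records with $B(n)>0$ need be considered. Let $R_{s,M}(n)$ be the conditional probability of $n$ given $M_s=M$. Unless the $M$-photon component of the enlarged state is single-mode, part (a) of the Proposition gives
\begin{equation}\label{cond}
R_{s,M}(n)=\frac{B(n)\,\theta_{|n|}}{\sum_Nb_N\theta_N},\qquad
\theta_N=\frac{M(M-1)\cdots(M-N+1)}{s^N}.
\end{equation}
By Lemma 3, this formula holds for all sufficiently large $M$, uniformly in $s$. We examine three ranges of $M/s$.

\emph{The interval $(0,\infty)$.} For fixed $N$, we have $\theta_N-(M/s)^N\to0$ uniformly while $M/s$ stays in a compact subset of this interval. Keep only the terms $N\le J$ in the denominator of (\ref{cond}), with $J\ge m$. Testing against nonnegative continuous functions of compact support gives
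\[
\rho_n(dz)\le\frac{B(n)z^{|n|}}{\sum_{N\le J}b_Nz^N}\,\mu(dz).
\]
Letting $J\to\infty$, we obtain $\rho_n(dz)\le B^z(n)\mu(dz)$. The left sides sum over $n$ to $\mu$, while $\sum_nB^z(n)\le1$. Equality therefore holds for every $n$, and $Z_0(z)$ is finite for $\mu$-almost every $z$ in the interval.

\emph{The point $\infty$.} Keeping only the term $N=|n|+1$ gives
\[
R_{s,M}(n)\le\frac{B(n)}{b_{|n|+1}}\,\frac{s}{M-|n|}.
\]
This is uniformly small when $M/s$ is large, so $\rho_n(\{\infty\})=0$ for all $n$. Thus $\mu(\{\infty\})=0$.

\emph{The point $0$.} Let $|n|>m$ and $|n|\le M\le s$. If (\ref{cond}) applies, keeping only $N=m$ gives $R_{s,M}(n)\le B(n)M/(b_ms)$. Otherwise Lemma 3 and part (b) of the Proposition apply, with mode proportional to $\alpha+\beta+\sqrt s\,\delta_s$. There are at most $M$ clumps, and each misses detector $s$ with probability at most $\|\alpha+\beta\|^2/s$. In both cases $R_{s,M}(n)$ is at most a constant times $M/s$. Hence $\rho_n(\{0\})=0$ unless $|n|=m$.

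These three facts and (\ref{marg}) prove (\ref{mixture}) for $\beta\ne0$, with the same $\mu$ in every experiment. The case $\beta=0$ follows from (L2), by driving one unused mode and ignoring its count.

Now apply (\ref{mixture}) to the experiment that defines $k_s$. Under $B^z$ the count is Poisson with mean $zs$. Under $Q$ it is zero, because the first $d$ detectors must already register $m$ photons. Therefore $k_s/s\to\mu$ along the whole sequence. Condition (W) says that $\mu$ is concentrated at $z=1$, and then (\ref{mixture}) is the Born Rule. Conversely, the Born Rule makes $k_s$ Poisson with mean $s$, which implies (W).
\end{proof}

Kastner suggested that a more pronounced violation of the Born Rule should produce a more detectable energy discrepancy. Theorem 1 makes this quantitative.

\begin{corollary}
In Theorem 1, suppose that the photon numbers of $\psi$ lie between $m$ and $m+\Delta$, with $\Delta\ge1$. If some event in an experiment with $\beta=0$ has a probability differing from its Born value by $\tau$, then
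\begin{equation}\label{sharp}
\tau\le\int\tanh\frac{\Delta|\ln z|}{4}\,\mu(dz),\qquad\text{and hence}\qquad
\int|\ln z|\,\mu(dz)\ge\frac4\Delta\operatorname{artanh}\tau .
\end{equation}
Equality is possible in both for every $\Delta$ and every $\tau\in(0,1)$.
\end{corollary}

\begin{proof}
We use the standard estimate for a bounded likelihood ratio. Let $z>0$, $z\ne1$, and put $\kappa=e^{\Delta|\ln z|}$. The ratio $X=B^z/B$ has mean one under $B$ and lies in an interval $[c,c\kappa]$. By convexity, the total variation distance between $B^z$ and $B$ is
\[
\mathbb E_B(1-X)_+\le\frac{(1-c)(c\kappa-1)}{c(\kappa-1)}\le\frac{\sqrt\kappa-1}{\sqrt\kappa+1}=\tanh\frac{\ln\kappa}4 .
\]
The resulting bound is trivial at $z=1$, and also at $z=0$, where it reads $1$. Integrating gives the first inequality, and the concavity of $\tanh$ gives the second. Equality holds for $P=B^z$, $\psi\propto|0\rangle+z^{-\Delta/4}|\Delta\rangle$, and the event that no photon is counted.
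\end{proof}

For example, take a superposition of zero and one photon. An admissible change of $0.01$ in a probability then requires the logarithm of absorbed energy over work to have mean magnitude at least $0.04$ in the limit of infinitely bright beams.

\section{The exceptional role of coherent states}

\begin{theorem}
Let $\psi=|\alpha\rangle$. A counting law is admissible if and only if it has the following form. There is a random sequence $\nu_1,\nu_2,\ldots\ge0$ with $\sum_a\nu_a<\infty$, whose distribution is the same in all experiments. Given this sequence,
\begin{equation}\label{compound}
n_j=\sum_{a\ge1}aK_{aj},
\end{equation}
where the $K_{aj}$ are independent Poisson variables with means $\nu_a|\langle e_j,\alpha+\beta\rangle|^2$. Condition {\rm(W)} holds if and only if $\sum_aa\nu_a=1$ almost surely.
\end{theorem}

\begin{proof}
The law (\ref{compound}) satisfies (L1) because independent Poisson variables add, and (L2) is immediate. It satisfies (D) because an amplitude vanishes exactly when a detector of zero intensity fires.

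Conversely, let $P$ be admissible and put $\lambda_\beta=\|\alpha+\beta\|^2$. If $\lambda_\beta=0$, (D) forces the empty record. If $\lambda_\beta>0$, every component $\Psi_N^\beta$ is single-mode, with mode proportional to $\alpha+\beta$. By the Proposition, the counts arise by routing a random finite collection $\xi_\beta$ of clumps, whose distribution does not depend on $e$. We regard $\xi_\beta$ as a point process on the set $\{1,2,\dots\}$ of clump sizes.

Let $\beta'$ arise from $\beta$ by driving one further mode $j$. In a network with $e_j=\delta_j$, each clump of $\xi_{\beta'}$ misses detector $j$ independently with probability $\eta=\lambda_\beta/\lambda_{\beta'}$. The splitters in (\ref{ident}) can be chosen to avoid mode $j$. So (L2) shows that $\xi_\beta$ is distributed as the $\eta$-thinning of $\xi_{\beta'}$, the process obtained by keeping each point independently with probability $\eta$. Every $\eta\in(0,1)$ occurs.

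Mecke's theorem \cite{Mecke} states that a point process which is an $\eta$-thinning of some point process for every $\eta\in(0,1)$ is a Cox process, that is, a Poisson process with random intensity. Write the intensity of $\xi_\beta$ as $\lambda_\beta\nu$. Since $\xi_\beta$ is finite, $\sum_a\nu_a<\infty$ almost surely.

A Cox process determines the distribution of its intensity, and thinning multiplies the intensity by $\eta$. Hence $\nu$ has the same distribution for $\beta$ and $\beta'$. Any two settings with positive $\lambda$ are connected by switching single currents on and off, with one extra current kept on in between. The distribution of $\nu$ is thus common to all of them. Routing the clumps independently gives (\ref{compound}).

Finally, for $t>0$, monotone convergence gives
\[
\mathbb E\big[e^{-tk_s/s}\,\big|\,\nu\big]=\exp\Big(-\sum_a\nu_a\,s(1-e^{-ta/s})\Big)\longrightarrow\exp\Big(-t\sum_aa\nu_a\Big).
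\]
Thus $k_s/s$ converges in distribution on $[0,\infty]$ to $\sum_aa\nu_a$.
\end{proof}

The Born Rule is the case $\nu=(1,0,0,\dots)$. The choice $\nu=(0,\frac12,0,\dots)$ also satisfies all four conditions, and it gives exactly the classical mean energy at every detector. Yet it never produces an odd count, an event to which the Born Rule assigns probability $\frac12(1-e^{-2|\alpha|^2})$ in a single mode of amplitude $\alpha$. So the energy balance of coherent states alone cannot enforce the Born Rule.

One extra photon removes the exception. The state $|\alpha\rangle\otimes|1\rangle$ is not coherent, so Theorem 1 applies to it. Suppose a theory satisfies the four conditions for all pure states, and that a separate photon sent to its own detector does not alter the other counts. That theory obeys the Born Rule for every pure state, coherent ones included.

It is natural to ask whether the conclusion of Theorem 1 is already contained in some of its hypotheses. None can be omitted, as the state $\psi\propto|0\rangle+|1\rangle$ shows. Each of the following laws violates the Born Rule while satisfying the other three conditions.
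\begin{itemize}
\item Without (D): the Born law of a different state.
\item Without (L1): $B$ for the trivial network, and $B^z$ with $z=2$ for all others.
\item Without (L2): $B^z$ with $z=2$ when $\beta=0$, and $B$ otherwise.
\item Without (W): $B^z$ with $z=2$.
\end{itemize}
Nor can (W) be replaced by the condition $\mathbb E k_s=s$ on the mean. The equal mixture of the laws $B^z$ with $z=\frac12$ and $z=\frac32$ satisfies that condition.

Several ingredients of the argument have precedents. For $N=1$ the Proposition is a familiar consequence of Gleason's theorem. Skilling and Knuth \cite{SK} select the exponent two among power laws from the additivity of mean rates. Karczewski et al.\ \cite{Karczewski} constrain bunching probabilities in multiports by consistency conditions. Closest to the Proposition is the theorem of Blasiak and Markiewicz \cite{BM} that a pure state of definite particle number is Bell nonlocal in passive linear optics exactly when it is not single-mode. The same states are exceptional here, but our conclusion is that all probabilities of the other states are uniquely determined. Coherent reference beams have long been used to connect different photon numbers in tests of nonlocality \cite{TWC}. The limit taken in (\ref{cond}) follows the usual passage from canonical to grand canonical ensembles \cite{Georgii}, with $z$ as the fugacity. Compound Poisson laws are well known as models of multiplied photon counts \cite{Teich}.

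\section{Conclusions}

Given dark outcomes and local delivery of energy, the Born Rule for a non-coherent pure state of light is equivalent to the macroscopic Poynting theorem. This covers every joint counting probability, with no restriction on the energy of the state or on entanglement among its modes. For coherent states, the same conditions leave precisely the freedom described in Theorem 2. The results assume a single frequency, ideal detectors, an unlimited supply of empty modes, and exact validity of (D), (L1) and (L2). The two local conditions are postulates about counts, modelled on classical energy transport. They include a restricted form of no-signalling.

The results also sharpen Kastner's conclusion about Bohmian nonequilibrium. Consider a hidden-variable model in which one equilibrium distribution of initial conditions reproduces the Born Rule in all our experiments. Replace it by a distribution that is absolutely continuous with respect to it and is also independent of the settings. Absolute continuity preserves events of probability zero, so (D) still holds. It also preserves convergence in probability, so (W) still holds. By Theorem 1, if the new ensemble changes even one counting probability for a non-coherent state, it must violate (L1) or (L2). This is in the spirit of Valentini's signal-locality theorem \cite{Valentini} and of the theorem of Colbeck and Renner \cite{CR}, but it needs only classical optical equipment acting on the given state. Such an ensemble passes the macroscopic energy test. Its failure appears when a single beam splitter is inserted or a single current is changed.

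\end{document}
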